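\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\RLP{\textsc{Ring Loading Problem}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\title{A parity argument for the ring loading problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \RLP{} asks for an unsplittable routing of given demands on an undirected cycle with smallest maximum edge load. Skutella proved that every split routing can be made unsplittable at the cost of at most $\frac{19}{14}D$ extra load per edge, where $D$ is the largest demand. We give a short proof of this theorem, with the smaller constant~$\frac43$. Apart from standard preliminaries, it uses one parity count and the connectedness of an interval. One further lemma yields a short proof of Unda's recent bound of~$\frac54D$ as well.
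\end{abstract}

\section{Introduction}

In the \RLP{} we are given an undirected cycle, the \emph{ring}, and a demand $d_{i,j}\geq0$ for every pair of its nodes. Each pair is joined by two paths. A \emph{split routing} distributes every demand over its two paths, while an \emph{unsplittable routing} puts all of it on one of them. The \emph{load} of an edge is the total flow it carries, and the aim is to keep the largest load small. We write $L^*$ and $L$ for the optimum values of split and unsplittable routings, respectively, and set $D:=\max_{i,j}d_{i,j}$.

\paragraph{Application in telecommunication networks.}
Cosares and Saniee~\cite{CS} introduced the problem as a model for the planning of optical SONET rings, where the largest load determines the bandwidth to be installed. More background can be found in~\cite{SSW,Sku}.

\paragraph{Known results.}
Schrijver, Seymour, and Winkler~\cite{SSW} show that every split routing can be made unsplittable with at most $\frac32D$ extra load per edge. The constant was lowered to $\frac{19}{14}$ by Skutella~\cite{Sku}, to $\frac{13}{10}$ by D\"aubel~\cite{Dae}, and recently to $\frac54$ by Unda~\cite{Unda}. It cannot be smaller than $\frac{11}{10}$~\cite{Sku}, or even $1.119$~\cite{GGTW}; computational certificates for $\frac98$ are mentioned in~\cite{Unda}.

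All three improvements of the upper bound represent routings by walks in a strip, called \emph{patterns}, and rest on a study of patterns built by a greedy rule. Skutella treats instances with a demand of medium size separately. For all others he shows, through two case analyses, that two out of three greedy patterns must come close if their cyclic order changes. He then joins two close patterns by a crossover. D\"aubel builds on the same lemmas. Unda sets aside instances with a demand of value $\frac12D$, lifts patterns from a circle to the real line, and proves two non-crossing lemmas for lifted greedy patterns. He applies these to a family of patterns on a grid that depends on the instance.

\paragraph{Our contribution.}
We give a simple proof of the following statement. Since $\frac43<\frac{19}{14}$, it contains the main theorem of~\cite{Sku}.

\begin{theorem}\label{thm:main}
For every split routing of an instance of the \RLP{} there is an unsplittable routing whose load on each edge is larger by at most $\frac43D$. In particular, $L\leq L^*+\frac43D$.
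\end{theorem}

The key fact is that two patterns which stay more than $\frac13D$ apart in a strip of width~$D$ cross exactly when they disagree on a demand larger than $\frac23D$. This holds for \emph{arbitrary} patterns. The proof therefore needs no greedy rule, no lifting, no comparison of three patterns, and no distinction between types of instances. The argument also gives a linear-time rounding procedure for the bound $\frac{19}{14}D$, and adding the greedy rule to it recovers the bound~$\frac54D$.

The bounds themselves are not new, and several ingredients are borrowed. The reduction to crossing demands and the walk in a strip are due to Schrijver et al.~\cite{SSW}. The language of patterns, closeness, the crossover, and the forward and backward greedy rules are from~\cite{Sku}. The closest earlier work is that of Unda~\cite{Unda}. He too compares pairs of patterns in which the start of one nearly cancels the end of the other, and his lift keeps track of how many big demands are routed in one direction. Our coloring can be viewed as a parity version of this bookkeeping.

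\paragraph{Outline.}
Section~\ref{sec:prelim} proves the standard facts that we need, and Section~\ref{sec:color} proves Theorem~\ref{thm:main}. Section~\ref{sec:greedy}, on which Theorem~\ref{thm:main} does not depend, derives the bound~$\frac54D$.

\section{Preliminaries}\label{sec:prelim}

Everything in this section goes back to~\cite{SSW,Sku}. By scaling we assume $D=1$.

Call a demand \emph{split} if both of its paths carry flow. Suppose that two split demands have edge-disjoint paths $P_1$ and $P_2$, and let $Q_1\supseteq P_2$ and $Q_2\supseteq P_1$ be their other paths. Move equal amounts of flow from $Q_1$ to $P_1$ and from $Q_2$ to $P_2$ until one of the two demands is no longer split. No load increases. We repeat this as long as possible, and from then on change only the $m$ demands that are still split. If $m=0$, we are done.

Any two split demands now have four distinct end nodes, which alternate around the ring. Hence, if we number the $2m$ end nodes clockwise, demand $i\in\{1,\dots,m\}$ joins $i$ to $i+m$. Say that it sends $u_i>0$ units clockwise and $v_i>0$ units counterclockwise, so its value is $d_i=u_i+v_i\leq1$. Making it unsplittable adds some $z_i\in\{v_i,-u_i\}$ to the flow on its clockwise path and $-z_i$ to the flow on its other path. For $k=1,\dots,m$, the load on the edges between end nodes $k$ and $k+1$ then changes by
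\[
\Delta_z(k):=\sum_{i\leq k}z_i-\sum_{i>k}z_i\enspace,
\]
and the load on the opposite arc changes by $-\Delta_z(k)$. Our task is thus to find $z$ whose \emph{additive performance} $\max_k|\Delta_z(k)|$ is at most~$\frac43$.

Let $I:=[-\frac12,\frac12]$. In this note a \emph{pattern} is a map $p\colon\{0,\dots,m\}\to I$ whose \emph{steps} satisfy
\[
p(k)-p(k-1)\in\{v_k,-u_k\}\qquad\text{for $k=1,\dots,m$.}
\]
The pattern goes \emph{up} or \emph{down} at $k$ accordingly. It \emph{starts} at $p(0)$ and \emph{ends} at $p(m)$.

\begin{observation}\label{obs:exist}
Every point of $I$ is the start of some pattern and the end of some pattern.
\end{observation}

\begin{proof}
For $t\in I$, the points $t-u_k$ and $t+v_k$ lie on different sides of $t$ and are at most $1$ apart. So one of them is in $I$, and a pattern can be built step by step from any start. The same works backwards with $t-v_k$ and $t+u_k$.
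\end{proof}

\begin{observation}[crossover]\label{obs:cross}
For any patterns $p,q$ and any $k\in\{0,\dots,m\}$, some $z$ has additive performance at most $1+|p(k)-q(k)|+|p(0)+q(m)|$.
\end{observation}

\begin{proof}
Let $z$ consist of the first $k$ steps of $p$ and the last $m-k$ steps of $q$. Put $\gamma:=p(k)-q(k)$ and $\sigma:=p(0)+q(m)$. Telescoping gives $\Delta_z(j)=2p(j)-\gamma-\sigma$ for $j\leq k$, and $\Delta_z(j)=2q(j)+\gamma-\sigma$ for $j\geq k$.
\end{proof}

\begin{definition}
An ordered pair $(p,q)$ of patterns, possibly equal, is \emph{matched} if $p(0)+q(m)=0$. It is \emph{$\eps$-close} if $|p(k)-q(k)|\leq\eps$ for some $k\in\{0,\dots,m\}$.
\end{definition}

\section{Coloring the patterns}\label{sec:color}

We look for a matched pair that is $\frac13$-close. Call demand $k$ \emph{big} if $d_k>\frac23$. For a pattern $p$, let $N(p)$ be the number of big demands at which $p$ goes up, and let $h(p):=p(0)+p(m)$. The \emph{color} of $p$ is the parity of
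\[
N(p)+[\,h(p)>0\,]\enspace,
\]
where the bracket is $1$ if the inequality holds and $0$ otherwise.

\begin{lemma}\label{lem:parity}
If a matched pair $(p,q)$ is not $\frac13$-close, then $p$ and $q$ have different colors.
\end{lemma}

\begin{proof}
Let $g:=p-q$, so that $\frac13<|g(k)|\leq1$ for all $k$. From $k-1$ to $k$, the value of $g$ changes by $\pm d_k$ if the two patterns take different steps, and stays the same otherwise. A change that reverses the sign of $g$ has size more than $\frac13+\frac13$. A change that keeps the sign has size less than $1-\frac13$; see Figure~\ref{fig:steps}. Hence $g$ changes sign exactly at the big demands where $p$ and $q$ take different steps. The number of these has the parity of $N(p)+N(q)$, and so
\begin{equation}\label{eq:parity}
N(p)+N(q)\text{ is even}\quad\Longleftrightarrow\quad g(0)\text{ and }g(m)\text{ have the same sign.}
\end{equation}
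Since the pair is matched,
\begin{equation}\label{eq:ends}
h(p)=g(m)\qquad\text{and}\qquad h(q)=-g(0)\enspace.
\end{equation}
Thus $N(p)+N(q)$ is even if and only if exactly one of $h(p)$ and $h(q)$ is positive. This says that the colors differ.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=2.4,yscale=2.2]
\foreach \s in {0,3}{
 \draw[gray,thick] (\s-0.4,0.5) node[left,black] {$\frac12$} -- (\s+1.4,0.5);
 \draw[gray,thick] (\s-0.4,-0.5) node[left,black] {$-\frac12$} -- (\s+1.4,-0.5);
 \node[below] at (\s,-0.5) {$k-1$};
 \node[below] at (\s+1,-0.5) {$k$};
 \draw[dotted,thick] (\s,-0.2) -- node[left] {$>\frac13$} (\s,0.2);
}
\draw[very thick,blue] (0,0.2) node[above] {$p$} -- (1,-0.2);
\draw[very thick,red] (0,-0.2) node[below] {$q$} -- (1,0.2);
\draw[dotted,thick] (1,-0.2) -- node[right] {$>\frac13$} (1,0.2);
\draw[very thick,blue] (3,0.2) node[above] {$p$} -- (4,0.45);
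\draw[very thick,red] (3,-0.2) node[below] {$q$} -- (4,-0.45);
\draw[dotted,thick] (4,-0.45) -- node[right] {$\leq1$} (4,0.45);
\end{tikzpicture}
\caption{Two patterns that are not $\frac13$-close take different steps. If they cross (left), then $d_k>\frac23$. If they do not (right, or its mirror image), then $d_k<\frac23$.}
\label{fig:steps}
\end{figure}

\begin{lemma}\label{lem:close}
Some matched pair is $\frac13$-close.
\end{lemma}

\begin{proof}
Suppose not. Then $h(p)\neq0$ for every pattern $p$, as otherwise $(p,p)$ would be such a pair.

Let $x\in I$. By Observation~\ref{obs:exist}, some pattern starts at $x$ and some pattern $q$ ends at $-x$. By Lemma~\ref{lem:parity}, all patterns starting at $x$ have the same color, namely the one that $q$ does not have. Give this color to $x$. Both colors occur in $I$, because $x$ and $q(0)$ are colored differently.

Now fix a sequence $z$ of steps. The starts $x$ of the patterns with these steps form a closed interval, possibly empty. On it $N$ is constant, and $h=2x+\sum_iz_i$ has no zero and hence constant sign. So this interval has only one color. As there are finitely many $z$, the two color classes partition $I$ into two nonempty closed sets. This is impossible, since $I$ is connected.
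\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Observation~\ref{obs:cross} to the pair from Lemma~\ref{lem:close}. The resulting additive performance is at most $1+\frac13+0$.
\end{proof}

\paragraph{Rounding in linear time.}
For the bound $\frac{19}{14}$ it is enough to look at a constant number of patterns. Note first that Lemma~\ref{lem:parity} still holds if we replace `matched' by $|p(0)+q(m)|\leq\frac13$. Indeed, the equations~\eqref{eq:ends} are then off by at most $\frac13$, which affects no sign.

For each of the $43$ multiples $x$ of $\frac1{42}$ in $I$, build a pattern $p_x$ starting at $x$ and a pattern $q_x$ ending at $-x$. Some pair $(p,q)$ of these patterns has equal colors and satisfies $|p(0)+q(m)|\leq\frac1{42}$. Otherwise, for neighboring multiples $x$ and $x'$, both $p_x$ and $p_{x'}$ would differ in color from $q_x$. All $p_x$ would then have one color, and $(p_x,p_0)$ with $x$ nearest to $-p_0(m)$ would be such a pair after all. By the extended lemma, $(p,q)$ is $\frac13$-close, and its crossover has additive performance at most $1+\frac13+\frac1{42}=\frac{19}{14}$. Given $u$ and $v$, all this takes $O(m)$ arithmetic operations.

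\section{Recovering the bound of \texorpdfstring{$\frac54D$}{5D/4}}\label{sec:greedy}

In this section a demand counts as big if $d_k>\frac12$, and $N$ and the colors are redefined accordingly.

A pattern $p$ is \emph{forward greedy} if each $p(k)$ is a point of $\{p(k-1)+v_k,\,p(k-1)-u_k\}$ nearest to~$0$; in a tie both choices are allowed. Equivalently, $p(k)\leq\frac12d_k$ whenever $p$ goes up at $k$, and $p(k)\geq-\frac12d_k$ whenever it goes down. \emph{Backward greedy} patterns are defined in the same way from right to left: $p(k-1)\geq-\frac12d_k$ whenever $p$ goes up at $k$, and $p(k-1)\leq\frac12d_k$ whenever it goes down. By the proof of Observation~\ref{obs:exist}, every point of $I$ is the start of a forward greedy pattern and the end of a backward greedy pattern.

The two parts of the next lemma take the place of the two non-crossing lemmas in~\cite{Unda}.

\begin{lemma}\label{lem:greedy}
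Let $(p,q)$ be a matched pair that is not $\frac14$-close, with $p$ forward greedy. Suppose that
\begin{enumerate}[(i)]
\item $q$ is backward greedy, or
\item $q$ is forward greedy and $q(0)=0$.
\end{enumerate}
Then $p$ and $q$ have different colors.
\end{lemma}

\begin{proof}
Let $g:=p-q$. Since $|g|>\frac14$ throughout, $g$ can change sign only at a big demand where $p$ and $q$ take different steps. It suffices to show that it does change sign at every such demand~$k$, for then~\eqref{eq:parity} and~\eqref{eq:ends} finish the proof as before. If it does not, then $|g|$ either grows or shrinks by $d_k>\frac12$.

Suppose that $|g|$ grows. Then $p$ is the upper pattern and goes up, or it is the lower pattern and goes down. As $p$ is forward greedy and $q(k)\in I$, we get $|g(k)|\leq\frac12d_k+\frac12$. Hence $|g(k-1)|\leq\frac12-\frac12d_k<\frac14$, a contradiction.

Suppose that $|g|$ shrinks. Under (i), the previous argument, read from right to left with $q$ in the role of $p$, gives the contradiction $|g(k)|<\frac14$. Under (ii), both patterns go up at $j$ only from heights at most $\frac12(u_j-v_j)$, and down only from heights at least this value. So whenever their steps at $j$ differ, the upper one goes down, and
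\[
|g(j)|=\bigl|\,|g(j-1)|-d_j\bigr|\leq\max\bigl\{|g(j-1)|,\tfrac34\bigr\}\enspace.
\]
As $|g(0)|\leq\frac12$, it follows that $|g|\leq\frac34$ throughout. Again $|g(k)|=|g(k-1)|-d_k<\frac14$.
\end{proof}

\begin{theorem}[Unda~\cite{Unda}]
Theorem~\ref{thm:main} holds with $\frac54$ in place of $\frac43$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:cross} we only need a matched pair that is $\frac14$-close. Suppose there is none, so that again $h(p)\neq0$ for all $p$. By Lemma~\ref{lem:greedy}\,(i), all forward greedy patterns starting at a point $x\in I$ have the same color, which we give to $x$. The starts of the forward greedy patterns with given steps form a closed interval, because the greedy rule consists of weak linear inequalities. As in the proof of Lemma~\ref{lem:close}, both color classes are therefore closed, and so all forward greedy patterns have the same color. This contradicts Lemma~\ref{lem:greedy}\,(ii) for forward greedy patterns $q$ starting at $0$ and $p$ starting at $-q(m)$.
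\end{proof}

\section{Conclusion}

The constant $\frac43$ comes from a single comparison. Two patterns that stay more than $\eps$ apart need a demand above $2\eps$ in order to cross, and a demand below $1-\eps$ in order to disagree without crossing. The two thresholds meet at $\eps=\frac13$. For the greedy pairs of Section~\ref{sec:greedy}, the same separation holds already at $\eps=\frac14$. We do not know whether a coloring of this kind can lead below $\frac54$, and the best possible constant remains open.

\end{document}
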